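\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Asymptotic Regularity by Clearing Denominators]{Asymptotic Regularity of Ideal Sheaves \\ by Clearing Denominators}
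\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The growth of Castelnuovo--Mumford regularity along the powers of an
ideal has been studied intensively since the 1990s. For a homogeneous
ideal in a polynomial ring, Swanson \cite{Swanson} found a linear upper
bound, and Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{Kod}
went on to show that the regularity of the $p$th power is eventually a
linear function of $p$. Ideal sheaves are more subtle, since for them
the rate of growth can be irrational \cite{Cut}. This was explained by
Cutkosky, Ein and Lazarsfeld \cite{CEL}, who identified the rate with a
positivity threshold on the blow-up of the ideal.

The purpose of this note is to give a simpler proof of their theorem.
The earlier proofs establish vanishing on the blow-up and then carry it
down to the original variety. We carry down only a finite set of
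rational functions, and this can be done by clearing denominators. No
higher cohomology group of the blow-up, and no higher direct image, is
ever considered.

To state the result, let $X$ be a reduced and irreducible projective
variety of dimension $n \ge 1$ over an algebraically closed field $K$ of
any characteristic. Let $H$ be an ample Cartier divisor and
$\JJ \subseteq \OO_X$ a non-zero ideal sheaf. Write
$\nu : W = \Bl_{\JJ}(X) \lra X$ for the blow-up, and define the divisor
$F$ by $\JJ \cdot \OO_W = \OO_W(-F)$. The \textit{$s$-invariant} of $\JJ$
is
\[
s_H(\JJ) \ = \ \inf \{ \, t \in \RR \mid \nu^*(tH) - F \text{ is ample} \, \}.
\]
Denote by $d_H(\JJ^p)$ the least integer $d$ for which $\JJ^p(dH)$ is
globally generated, and by $\reg_H(\JJ^p)$ the regularity of $\JJ^p$ with
respect to $H$.

\begin{theoremA}[Cutkosky--Ein--Lazarsfeld] \label{ThmA}
If $H$ is very ample, then
\[
\lim_{p \to \infty} \frac{\reg_H(\JJ^p)}{p} \ = \
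\lim_{p \to \infty} \frac{d_H(\JJ^p)}{p} \ = \ s_H(\JJ).
\]
\end{theoremA}

\noi This is Theorem B (or Theorem 3.2) of \cite{CEL}. The standing
hypotheses of that paper, that $X$ be non-singular and $K$ uncountable,
will not be needed.

The substance of the theorem is the upper bound on regularity. In
\cite{CEL} it is deduced from Fujita's vanishing theorem \cite{Fujita} on
$W$, together with a comparison of the cohomology of $\OO_W(-pF)$ and of
$\JJ^p$. The comparison rests in turn on two applications of relative
Serre vanishing and on the Leray spectral sequence. The same route is
taken in the book \cite[\S 5.4]{PAG}, by Niu \cite{Niu}, who sharpened the
conclusion on projective space to
$\reg_H(\JJ^p) = p \cdot s_H(\JJ) + O(1)$, and in the recent multigraded
version of \cite{BCSS}.

We use instead an identity between subsheaves of the constant sheaf
$K(X)$ of rational functions.

\begin{propositionA} \label{PropB}
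Suppose that $\nu^*(aH) - bF$ is base-point free, where $a$ and $b > 0$
are integers, and let $V \subseteq K(W) = K(X)$ be its space of sections.
Then
\[
\JJ^{p+b}(aH) \ = \ V \cdot \JJ^p \quad \text{for all } p \gg 0.
\]
\end{propositionA}

\noi Thus, up to twists, all large powers of $\JJ$ are obtained from
finitely many of them by repeated multiplication by $V$. They therefore
fit together into finitely many coherent sheaves on the product of $X$
with an affine space, and Serre's theorem on that product bounds all of
their regularities at once. The idea of assembling the powers into a
finitely generated module comes from \cite{CHT} and \cite{Kod}, and the
lemma behind Proposition \ref{PropB} is familiar from the theory of
Ratliff--Rush ideals (see Remarks \ref{RR.Rem} and \ref{Rees.Rem}). What
appears to be new is the observation that these two elementary devices
already give the exact slope $s_H(\JJ)$.

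Proposition \ref{PropB} is proved in \S 1, after a review of the
$s$-invariant. Theorem \ref{ThmA} is deduced from it in \S 2.

\section{The $s$-invariant and powers of an ideal}

This section relates free linear series on the blow-up to the powers of
$\JJ$. It uses no vanishing theorem.

We keep the notation of the Introduction, and abbreviate $s = s_H(\JJ)$.
Recall that $s$ can equally well be defined by nefness, as in
\cite[Definition 1.1]{CEL}:
\begin{equation} \label{threshold}
\nu^*(tH) - F \ \text{ is nef only if } t \ge s,
\ \text{ and is ample if } t > s.
\end{equation}
Indeed, $\nu^*(tH) - F$ is ample for $t \gg 0$ because $-F$ is
$\nu$-ample, and on a projective variety the sum of a nef and an ample
$\RR$-divisor is ample \cite{Kleiman}. So if the class is nef for one
value of $t$, then it is ample for all larger values. Intersecting with a
curve not contained in $F$ shows that $s \ge 0$.

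By a \textit{fractional ideal} we mean a coherent $\OO_X$-submodule $\cA$
of the constant sheaf $K(X)$. All products are taken inside $K(X)$. In
particular, for a Cartier divisor $D$ we view
$\cA(D) = \cA \cdot \OO_X(D)$ as a fractional ideal. If
$V \subseteq K(X)$ is a finite-dimensional $K$-subspace, then $V^m$
denotes the span of the $m$-fold products of its elements, with
$V^0 = K$, and $V^m \cdot \cA$ is again a fractional ideal. Since $W$ is a
variety with the same function field as $X$, each $\cA$ generates a
fractional ideal $\cA \cdot \OO_W$ on $W$. For example,
\begin{equation} \label{extension}
\JJ^p(dH) \cdot \OO_W \ = \ \OO_W\big( \nu^*(dH) - pF \big).
\end{equation}

We first record the easy half of the theorem, which is
\cite[Lemma 1.4]{CEL} and is attributed there to Paoletti.

\begin{lemma} \label{lower}
For every $p \ge 1$ one has $d_H(\JJ^p) \ge ps$.
\end{lemma}

\begin{proof}
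Sections generating $\JJ^p(dH)$ also generate the line bundle
\eqref{extension}. This bundle is then nef, and so $d/p \ge s$ by
\eqref{threshold}.
\end{proof}

The next statement goes in the opposite direction. It is Proposition
\ref{PropB}, in the iterated form in which it will be applied.

\begin{proposition} \label{recursion}
Let $a$ and $b > 0$ be integers such that $\nu^*(aH) - bF$ is base-point
free, and put
\[
V \ = \ H^0\big( W, \OO_W(\nu^*(aH) - bF) \big) \ \subseteq \ K(X).
\]
Then there is an integer $c \ge 1$ such that
\[
\JJ^{p + mb}(maH) \ = \ V^m \cdot \JJ^p
\quad \text{for all } p \ge c \text{ and } m \ge 0.
\]
\end{proposition}

\begin{proof}
By freeness and \eqref{extension}, the fractional ideals $V \cdot \OO_X$
and $\JJ^b(aH)$ generate the same fractional ideal on $W$. By Lemma
\ref{denominators} below, there is a $c \ge 1$ such that
$V \cdot \JJ^p = \JJ^{p+b}(aH)$ for $p \ge c$. This is the case $m = 1$,
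and the others follow by iteration.
\end{proof}

It remains to see that fractional ideals which agree on the blow-up
cannot be told apart after multiplication by a high power of $\JJ$.

\begin{lemma} \label{denominators}
Let $\cA$ and $\cB$ be fractional ideals with
$\cA \cdot \OO_W = \cB \cdot \OO_W$. Then
$\cA \cdot \JJ^p = \cB \cdot \JJ^p$ for all $p \gg 0$.
\end{lemma}

\begin{proof}
Passing to a finite affine cover, we may suppose that $X = \Spec R$. Let
$A, B, J \subseteq K(X)$ be the corresponding $R$-modules, and choose
non-zero generators $g_1, \ldots, g_k$ of $J$. The standard affine charts
of $W$ have coordinate rings
\[
R[J/g_i] \ = \ \bigcup_{\ell \ge 0} \, g_i^{-\ell} J^{\ell},
\]
the union being increasing. By hypothesis $A \subseteq B \cdot R[J/g_i]$
for each $i$. As $A$ is finitely generated, there is a single
$\ell \ge 1$ such that
\[
g_i^{\ell} A \ \subseteq \ B J^{\ell} \quad \text{for } 1 \le i \le k.
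\]
Any monomial of degree $p \ge k\ell$ in the $g_i$ is divisible by some
$g_i^{\ell}$. Hence for such $p$
\[
A J^p \ = \ \sum_i \, g_i^{\ell} A J^{p - \ell} \ \subseteq \ B J^p .
\]
The reverse inclusion follows by symmetry.
\end{proof}

\begin{remark} \textbf{(Ratliff--Rush ideals).} \label{RR.Rem}
Lemma \ref{denominators} is classical in substance. For example, it
underlies the description in \cite{HJLS} of the Ratliff--Rush closure
$\bigcup_p (J^{p+1} : J^p)$ of \cite{RR} as an ideal contracted from the
blow-up. Stating it for fractional ideals spares us from asking whether
the elements of $V$ are sections of $\JJ^b(aH)$, or even of $\OO_X(aH)$.
This is why the singularities of $X$ play no role. \qed
\end{remark}

\begin{remark} \textbf{(Degrees of generators).}
Although it is not needed below, Proposition \ref{recursion} by itself
gives $\lim d_H(\JJ^p)/p = s$, with $H$ merely ample. In fact
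$\JJ^{p+b}(aH)$ is a quotient of $V \otimes_K \JJ^p$ for $p \ge c$, so that
\[
d_H(\JJ^{p+b}) \ \le \ d_H(\JJ^p) + a .
\]
Hence $\limsup d_H(\JJ^p)/p \le a/b$. By \eqref{threshold} one can take
$a/b$ arbitrarily close to $s$, and Lemma \ref{lower} supplies the lower
bound. \qed
\end{remark}

\section{Asymptotic regularity bounds}

We now deduce Theorem \ref{ThmA}. From here on $H$ is very ample.

\begin{definition}
One says that a coherent sheaf $\FF$ on $X$ is \textit{$r$-regular} if
$H^i\big( X, \FF((r-i)H) \big) = 0$ whenever $i > 0$. The smallest such
$r$ is written $\reg_H(\FF)$. \qed
\end{definition}

\noi Note that $\reg_H\big(\FF(qH)\big) = \reg_H(\FF) - q$. We shall use
two textbook theorems.
\begin{itemize}
\item[(M).] If $\FF$ is $r$-regular, then $\FF(rH)$ is globally generated
(Mumford \cite[Lecture 14]{Mumford}).
\vskip 3pt
\item[(S).] If $Y$ is a projective scheme over a Noetherian ring,
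$\OO_Y(1)$ is very ample over that ring, and $\MM$ is a coherent sheaf on
$Y$, then there is a $q_0$ such that $H^i(Y, \MM(q)) = 0$ for all $i > 0$
and $q \ge q_0$ (Serre; see \cite[Theorem III.5.2]{Hartshorne}).
\end{itemize}

\begin{theorem} \label{main}
The sequences $\reg_H(\JJ^p)/p$ and $d_H(\JJ^p)/p$ both converge to
$s = s_H(\JJ)$.
\end{theorem}

\begin{proof}
Lemma \ref{lower} and (M) give
\[
ps \ \le \ d_H(\JJ^p) \ \le \ \reg_H(\JJ^p)
\]
for all $p \ge 1$. It therefore suffices to show that
$\limsup \reg_H(\JJ^p)/p \le a/b$ for every fraction $a/b > s$ with
$b > 0$.

The divisor $\nu^*(aH) - bF$ is ample by \eqref{threshold}. After
multiplying $a$ and $b$ by a common positive integer, we may assume that
it is base-point free. Let $V$ and $c$ be as in Proposition
\ref{recursion}. Every $p \ge c$ can be written as $p = j + mb$ with
$c \le j < c + b$ and $m \ge 0$, and then
\[
\JJ^p(maH) \ = \ V^m \cdot \JJ^j .
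\]
Only finitely many $j$ occur. So by Lemma \ref{uniform} below, the
regularity of the sheaf on the right is bounded above by a constant $e$
independent of $p$. Since $m \le p/b$ and $a > 0$, we get
\begin{equation} \label{linear}
\reg_H(\JJ^p) \ \le \ ma + e \ \le \ \frac{a}{b} \cdot p + e
\quad \text{for all } p \ge c,
\end{equation}
and the theorem follows.
\end{proof}

The lemma just invoked says that repeated multiplication by a fixed
space of rational functions keeps the regularity bounded above.

\begin{lemma} \label{uniform}
Let $\cA$ be a fractional ideal and $V \subseteq K(X)$ a
finite-dimensional subspace. Then there is an integer $e$ such that
$V^m \cdot \cA$ is $e$-regular for every $m \ge 0$.
\end{lemma}

\begin{proof}
Let $S = \Sym_K(V)$, a polynomial ring in finitely many variables. Put
$Y = X \times \Spec S$, and let $\pi : Y \lra X$ be the projection.
Multiplication gives a surjection
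\[
\cA \otimes_K S \ \lra \ \bigoplus_{m \ge 0} V^m \cdot \cA
\]
of quasi-coherent modules over $\OO_X \otimes_K S = \pi_* \OO_Y$. Since
$\pi$ is affine, the target is $\pi_* \MM$ for a quasi-coherent quotient
$\MM$ of $\pi^* \cA$. In particular $\MM$ is coherent.

Now $Y$ is projective over $S$, and $\OO_Y(1) = \pi^* \OO_X(H)$ is very
ample over $S$. Using again that $\pi$ is affine, we find from (S) an
integer $q_0$ such that
\[
H^i\big( X, (\pi_* \MM)(qH) \big) \ = \ H^i\big( Y, \MM(q) \big) \ = \ 0
\quad \text{for } i > 0, \ q \ge q_0 .
\]
The same vanishing holds for each direct summand $V^m \cdot \cA$ of
$\pi_* \MM$. As there is no cohomology in degrees $i > n$, we may take
$e = q_0 + n$.
\end{proof}

\begin{remark} \textbf{(Rees modules).} \label{Rees.Rem}
Lemma \ref{uniform} is a sheaf-theoretic form of the finiteness principle
that drives \cite{CHT} and \cite{Kod}; see also Chardin's short treatment
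\cite{Chardin}. The space $V$ plays the part taken in \cite{Kod} by a
reduction of the ideal. In the homogeneous setting one reduction already
gives the correct slope. Here $V$ changes as $a/b$ decreases to $s$,
which leaves room for an irrational limit. \qed
\end{remark}

\begin{remark} \textbf{(The role of Fujita's theorem).}
One could also remove Fujita's theorem from the argument of \cite{CEL} by
applying Serre vanishing on $W$ to each residue class of $p$ modulo $b$.
That change would leave in place the cohomological comparison
\cite[Lemma 3.3]{CEL}, which the proof above eliminates as well. On the
other hand, the constant $e$ in \eqref{linear} depends on $a$ and $b$. So
we do not recover Niu's refinement $\reg_H(\JJ^p) = ps + O(1)$ in general,
and for this Fujita's theorem remains the natural tool. We do obtain it
when $s$ is rational and $\nu^*(sH) - F$ is semiample, since one can then
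run the argument with $a/b = s$. \qed
\end{remark}

\end{document}
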